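\documentclass{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\HP{{\mathbb H}P}
\def\CP{{\mathbb C}P}
\def\ep{\epsilon}
\def\Gam{\Gamma}
\def\pa{\partial}
\def\what{\widehat}
\def\wtit{\widetilde}
\def\Ind{\operatorname{Ind}}
\def\pr{\operatorname{pr}}
\def\id{\operatorname{id}}
\def\diam{\operatorname{diam}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Existence of positive scalar curvature on foliations]
{Positive scalar curvature on foliations: \\ a stable converse to the vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The longitudinal index of the Dirac operator obstructs positive scalar curvature along the leaves of a spin foliation. We prove a converse. If the $KO$-fundamental class of a spin foliation of a closed manifold vanishes in the classifying space of its monodromy groupoid, then the product of the foliation with a power of the Bott manifold has a leafwise metric of positive scalar curvature. More generally, the existence of such a metric depends only on this class. Nothing is assumed about the codimension, the holonomy, or invariant transverse measures. It follows that the stable Gromov-Lawson-Rosenberg conjecture holds for foliations whose assembly map is injective. We also show that there is no stable obstruction when the universal covers of all the leaves are non-spin.
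\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the existence of metrics of positive scalar curvature (PSC) along the leaves of a foliation $F$ of a closed manifold $M$. Many obstructions are known. Connes \cite{Co} proved that such a metric forces $\what{A}(M)=0$ when $M$ is oriented and $TF$ is spin, and Zhang \cite{Z} proved the same when $M$ is spin. Benameur and Heitsch \cite{BH1, BH2} carried the index theory to non-compact manifolds. In \cite{BH2} they used a relative index theorem for measured foliations to show that certain foliations have infinitely many components of PSC metrics. Recent obstructions may be found in \cite{SuYi, Ch, CS}.

For manifolds, the obstructions have a converse. The surgery theorem of Gromov-Lawson and Schoen-Yau \cite{GL, SY} turns existence into a bordism problem, which Stolz \cite{St1} solved for simply connected spin manifolds. Rosenberg and Stolz \cite{RS} showed that, after multiplying by copies of the Bott manifold, existence depends only on the class of the manifold in $KO_*(B\pi_1)$. As far as we know, no such converse has been available for foliations. Surgery on $M$ destroys $F$, and surgery in families, as in \cite{Che, ERW}, is designed for bundles with compact fibers. Here we prove the theorem of Rosenberg and Stolz for foliations, with no restriction on their dynamics.

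\medskip

Fix a Bott manifold $B$, that is, a closed simply connected spin $8$-manifold with $\what{A}(B)=1$. Denote by $F\times B^k$ the foliation of $M\times B^k$ with leaves $L\times B^k$. We say that $F$ is {\em stably PSC} if $F\times B^k$ has a leafwise PSC metric for some $k$. All leafwise metrics are required to be smooth on the ambient manifold.

Let $\Gam$ be the monodromy groupoid of $F$ restricted to a complete transversal, $B\Gam$ its classifying space, and $\nu\to B\Gam$ the normal bundle. Let $\xi$ be a virtual vector bundle on $B\Gam$. If $TM\oplus\xi$ has a spin structure, we call $F$ {\em $\xi$-spin}, and then $F$ has a fundamental class
$$
[F] \,\in\, KO_n(B\Gam;\xi), \qquad n=\dim M .
$$
Connes' hypothesis is the case $\xi=-\nu$, and Zhang's is the case $\xi=0$. A {\em $\Gam$-foliation} is a foliation of a closed manifold defined by a Haefliger cocycle with values in $\Gam$. Our main result is the following.

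\medskip

\noindent
{\bf Theorem \ref{main}} {\em A $\xi$-spin foliation $F$ of a closed manifold is stably PSC if and only if $[F]$ is, up to Bott periodicity, the class of a (possibly empty) $\xi$-spin $\Gam$-foliation with a PSC metric. In particular, if $[F]=0$, then $F$ is stably PSC.}

\medskip

When $TF$ is spin, the Baum-Connes assembly map $\mu$ sends $[F]$ to the index of the leafwise Dirac operator $D_F$. This lies in the real $K$-theory of the $C^*$-algebra of the monodromy groupoid $G$. So we obtain the stable Gromov-Lawson-Rosenberg conjecture for foliations, under the same hypothesis as in \cite[Corollary 4.4]{RS}.

\medskip

\noindent
{\bf Theorem \ref{GLR}} {\em Suppose that $TF$ is spin, $G$ is Hausdorff, and $\mu:KO_n(B\Gam;-\nu)\to KO_p(C^*_rG)$ is injective, where $p=\dim F$. Then $F$ is stably PSC if and only if $\Ind(D_F)=0$.}

\medskip

There is also a converse to the vanishing of the higher $\what{A}$-genera, which needs no hypothesis on $\mu$. Denote the classifying map by $c:M\to B\Gam$.

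\medskip

\noindent
{\bf Theorem \ref{rational}} {\em Suppose that $M$ is oriented, $TF$ is spin, and $\langle \what{A}(TF)\cup c^*x,[M]\rangle=0$ for all $x\in H^*(B\Gam;\Q)$. Then $F\times Z$ has a PSC metric for some closed simply connected spin manifold $Z$ with $\what{A}(Z)\neq0$.}

\medskip

Our second main result concerns the opposite situation.

\medskip

\noindent
{\bf Theorem \ref{nonspin}} {\em If no leaf of $F$ has a spin universal cover, then $F$ is stably PSC.}

\medskip

To illustrate, let $Z$ be a closed spin manifold of dimension $8j$ whose fundamental group $\pi$ is that of a closed oriented surface of genus $\gamma\geq2$. Let $\pi$ act on $S^1$ as a Fuchsian group. We show that the flat foliation of $\wtit{Z}\times_\pi S^1$ is stably PSC if and only if $2\gamma-2$ divides $\what{A}(Z)$.

\medskip

The paper is organized as follows. Section \ref{prelim} fixes the notation and recalls the results of topology which we use. In Section \ref{bands} we show that if $F\times[-4,4]^k$ has PSC metrics in which opposite faces of the cube are far apart, then $F\times B^k$ has a PSC metric. The notion of width comes from Gromov \cite{Gr}, where it is used as an obstruction.

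In Section \ref{enlarge} we approximate $B\Gam$ by a foliated manifold $X$, obtained by attaching handles of index at least three to the leaves. We then construct maps $u:M\times B^m\to X$ which induce $F\times B^m$, cover any given compact set, and have simply connected fibers in the sense of shape theory.

Section \ref{bordism} contains the main argument. A smooth map $v:N\to X$ need not define a foliation of $N$. Adding $k$ parameters which move $v$ around in $X$, we do get a foliation of $N\times[-5,5]^k$, much as in Haefliger's graph construction \cite{H1}. Wide PSC metrics on this foliation survive surgery on $N$. They also survive $C^0$-small changes of $v$, at the cost of a part of the cube. The property of the fibers of $u$ lets us break up a bordism into a bounded number of steps of this kind, each as small as we like. This use of small handles is borrowed from controlled topology \cite{Qu, BFMW}.

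Section \ref{spin} contains the proofs of the theorems above and the example. Two curvature computations are left to the Appendix.

Finally, we note two limitations. The factors of $B$ cannot be omitted, even for foliations with one leaf \cite{Sc1, DSS}, and we give no bound on their number. Also, injectivity of $\mu$ is a natural hypothesis only when the fundamental groups of the leaves are torsion free. Theorem \ref{main} allows torsion, but we do not prove the analogue of Stolz's extension \cite{St2} of Theorem \ref{GLR} to groups with torsion.

\section{Preliminaries}\label{prelim}

Throughout, $M$ is a closed manifold of dimension $n$ with a smooth foliation $F$ of dimension $p$ and codimension $q$. A metric $g$ on a foliation is a smooth Euclidean metric on its tangent bundle, and $\kappa(g)$ is the scalar curvature of the leaves. The norm $|df|$ and the Laplacian $\Delta f$ are always taken along the leaves. A smooth map between foliated manifolds is {\em foliated} if it is transverse to the foliation of the target and pulls it back to that of the source.

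Set $Q^k_r=[-r,r]^k$, with coordinates $t=(t_1,\dots,t_k)$. We use the maximum norm on $\R^k$, and for a map $\tau$ to $\R^k$ we set $|d\tau|=\max_i|d\tau_i|$.

\medskip

Let $T$ be a complete transversal of $F$. Denote by $\wtit{M}$ the space of leafwise homotopy classes of leafwise paths which start in $T$, and by $\Gam$ the \'etale groupoid of those which also end in $T$. These need not be Hausdorff. The end point map $\wtit{M}\to M$ is a principal $\Gam$-bundle. The initial point map $\wtit{M}\to T$ is a submersion whose fibers are the universal covers of the leaves.

A {\em $\Gam$-structure} on a space is a principal $\Gam$-bundle over it, or equivalently a Haefliger cocycle with values in $\Gam$. Up to concordance, these are classified by maps to $B\Gam$, see \cite{H1, H2}. A {\em $\Gam$-map} is a map together with an isomorphism between the pulled back $\Gam$-structure and the given one. A {\em $\Gam$-foliation} is a closed manifold with a $\Gam$-structure whose local maps to $T$ are smooth submersions.

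For a virtual vector bundle $\xi$ over a space $K$, let $\Omega_n(K;\xi)$ be the bordism group of closed $n$-manifolds $N$ with a map $v:N\to K$ and a spin structure on $TN\oplus v^*\xi$. Let $KO_*(K;\xi)$ be the $KO$-homology of the Thom spectrum of $\xi-\operatorname{rank}\xi$. The Atiyah-Bott-Shapiro orientation gives a map $\Omega_n(K;\xi)\to KO_n(K;\xi)$, under which the product with $B$ corresponds to Bott periodicity. The class $[F]$ is the image of $c:M\to B\Gam$. By an $\HP^2$-bundle we mean one with structure group $PSp(3)$.

\begin{theorem}[Kreck-Stolz]\label{KS}
Let $K$ be a finite complex, and suppose that $x\in\Omega_n(K;\xi)$ has image zero in $KO_n(K;\xi)$. Then for some $j$, the class $x\times B^j$ is represented by the total space of an $\HP^2$-bundle over a closed manifold, with a map to $K$ which is constant on the fibers.
\end{theorem}

\begin{proof}
For $\xi=0$ this is \cite[Theorem C]{KS}, see also \cite[Theorem 4.3]{RS}. In general, we may assume that $\xi$ is a vector bundle. Transversality to the zero section identifies $\Omega_*(K;\xi)$ with the reduced spin bordism of the Thom space. Apply the untwisted case to the Thom space, make the map on the base of the resulting $\HP^2$-bundle transverse to the zero section, and restrict the bundle to the inverse image.
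\end{proof}

We also need the following notion, see \cite{La}.

\begin{definition}
A continuous map $u$ from a compact metric space $A$ to a metric space is $UV^1$ if for each $\ep>0$ there is $\delta>0$ with the following property. Every map $a:S^i\to A$, $i=0,1$, with $\diam ua(S^i)<\delta$ has an extension to $D^{i+1}$ with $\diam ua(D^{i+1})<\ep$.
\end{definition}

By compactness, this is a condition on the individual fibers of $u$. Namely, each neighborhood $V$ of a fiber must contain a neighborhood $V'$ of it so that all maps $S^i\to V'$, $i=0,1$, extend to maps $D^{i+1}\to V$. Products of $UV^1$ maps are $UV^1$. The identity of a compact manifold is $UV^1$, and so is a constant map on $B$. There is also a smooth $UV^1$ map of $B$ onto any compact interval. Take a strictly increasing function of the radius on a coordinate ball, extended by a constant. Its fibers are a point, spheres $S^7$, and the complement of the ball.

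\begin{lemma}\label{lift}
Let $u$ be $UV^1$, let $a:S^i\to A$ with $i\leq1$, and let $b:D^{i+1}\to u(A)$ extend $ua$. Then $a$ has extensions $\wtit{b}$ with $u\wtit{b}$ arbitrarily close to $b$. Consequently, the inverse image of a $1$-connected open subset of $u(A)$ is $1$-connected, and the composition of $u$ with a $UV^1$ map defined on $u(A)$ is $UV^1$.
\end{lemma}

\begin{proof}
Triangulate $D^{i+1}$ finely and lift the interior vertices arbitrarily. Then use the definition to fill in the edges, and then the triangles. The two consequences are immediate.
\end{proof}

\section{Wide cubes and the Bott manifold}\label{bands}

\begin{definition}\label{widecube}
The foliation $F\times Q^k_4$ is wide if for every $\ep>0$ there are a metric $g$ on it and a smooth map $\tau:M\times Q^k_4\to\R^k$ with
$$
\kappa(g)\geq1,\qquad |d\tau|\leq\ep,\qquad |\tau-t|\leq1 .
$$
\end{definition}

\begin{theorem}\label{cap}
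If $F\times Q_4^k$ is wide, then $F\times B^k$ has a PSC metric.
\end{theorem}

The idea is that the failure of $B$ to have PSC can be confined to a cylinder, and that on this cylinder a wide band supplies the missing positivity.

\begin{proof}
Take a handle decomposition of $B$. Let $V_-$ be the union of the handles of index at most $2$, and $V_+$ the union of the others, and write
$$
B \,=\, V_-\cup\,(Y\times[-4,4])\,\cup V_+ ,
$$
where $Y$ is closed, connected and of dimension $7$. Both $V_\pm$ are built from the empty set with handles of index at most $5$. By Gajer's form of the surgery theorem \cite{Ga}, they have PSC metrics $b_\pm$ which are products near the boundary. Denote the boundary metrics by $h_\pm$, and choose $0<\sigma\leq1$ with $\kappa(h_\pm)\geq\sigma$. After rescaling $b_+$, applying Moser's theorem, and decreasing $\sigma$, we may assume that $h_+$ and $h_-$ have the same volume form. Choose metrics $h_s$, $s\in\R$, all with this volume form, so that $h_s=h_\pm$ for $\pm s\geq1$. Fix $R\geq1$ with $|\kappa(h_s)|\leq R^2/4$ for all $s$. Fix a smooth function $\phi:\R\to[0,1]$ which is $1$ on $[-1,1]$ and $0$ off $(-2,2)$.

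By induction, it suffices to show that $(F\times B)\times Q_4^{k-1}$ is wide. Set $P=M\times Q_4^{k-1}$, and let $g$ and $\tau$ on $P\times[-4,4]$ be as in Definition \ref{widecube}. Let $\theta:[-4,4]\to[-4,4]$ be smooth and non-decreasing, equal to the identity on $[-3,3]$, and equal to $\pm4$ near $\pm4$. Let $\psi$ be a smooth function which is zero on $[-3,3]$, positive elsewhere, and $1$ near $\pm4$. Set
$$
g'=(\id\times\theta)^*g+\psi(t_k)\,dt_k^2,\qquad \tau'=\tau\circ(\id\times\theta),\qquad f=\tau'_k .
$$
Then $g'$ is a metric which equals $g$ where $|t_k|\leq3$, and has the form $g_\pm+dt_k^2$ near $t_k=\pm4$. With respect to it $|d\tau'|\leq\ep$. Also $\pm f\geq2$ where $\pm t_k\geq3$.

For a constant $0<\rho_0\leq1$, set $\rho=\rho_0+R\,\phi(f)$. Consider the leafwise metric
$$
\what{g} \,=\, g'+\rho^2h_f \qquad\text{on } P\times[-4,4]\times Y .
$$
Near the ends it equals $g_\pm+dt_k^2+\rho_0^2h_\pm$. So, after rescaling the collar coordinates, it extends over $P\times V_\pm$ as $g_\pm+\rho_0^2b_\pm$. Let $m\geq8$ be the dimension of the leaves of $P\times B$, and set
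$$
a=\frac{7}{m-1}\in(0,1],\qquad \wtit{g}=\rho^{-2a}\,\what{g}.
$$
This conformal factor cancels the second derivatives of $f$, over which we have no control. Indeed, we show in the Appendix that on $P\times[-4,4]\times Y$,
\begin{equation}\label{warp}
\rho^{-2a}\kappa(\wtit{g}) \,=\, \kappa(g')+\rho^{-2}\kappa(h_f)-7(1-a)\rho^{-2}|d\rho|^2-\tfrac14|\dot h_f|^2|df|^2,
\end{equation}
where $\dot h_s=\pa_sh_s$. Take $\ep$ so small that $\max|\dot h_s|^2\ep^2\leq1$ and $7R^2\max|\phi'|^2\ep^2\leq\sigma/2$. We estimate $\rho^{-2a}\kappa(\wtit{g})$ in three regions.
\begin{itemize}
\item Where $|f|\leq1$, we have $\kappa(g')\geq1$, $\rho\geq R$ and $d\rho=0$. So it is at least $1-\frac14-\frac14$.
\item Where $|f|\geq1$ and $|t_k|\leq3$, we have $\kappa(g')\geq1$, $h_f=h_\pm$ and $\dot h_f=0$. So it is at least $\sigma\rho^{-2}/2$.
\item Where $|t_k|\geq3$, and on $P\times V_\pm$, the metric $\what{g}$ is a product. One factor does not depend on $\rho_0$, and the other is $\rho_0^2$ times a fixed PSC metric. So for $\rho_0$ small enough it is at least $\sigma'\rho^{-2}$, where $\sigma'>0$ depends only on $b_\pm$.
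\end{itemize}
Thus $\kappa(\wtit{g})\geq\sigma''\rho^{2a-2}\geq\sigma''(R+1)^{-2}$ everywhere, with $\sigma''>0$ independent of $\ep$. Also $\wtit{g}\geq(R+1)^{-2}\what{g}$. The functions $\tau'_i$, $i<k$, extend to $P\times B$, constant in the directions of $V_\pm$. They satisfy $|\tau_i'-t_i|\leq1$, and $|d\tau_i'|\leq(R+1)\ep$ with respect to $\wtit{g}$. Rescaling $\wtit{g}$ by a constant independent of $\ep$ finishes the proof.
\end{proof}

\section{Enlargements of foliations}\label{enlarge}

Let $(X,F_X)$ be a foliated manifold, not necessarily compact. We consider two ways of embedding it in a larger one $X'$ of the same codimension.
\begin{enumerate}
\item[(E1)] $X'$ is the total space of a vector bundle over $X$ with the pulled back foliation, and $X$ is the zero section.
\item[(E2)] Let $h\geq3$, let $C$ be a foliated manifold, and let $U\subset X$ be an open set which is identified, as a foliated manifold, with $S^{h-1}\times C$. (The spheres lie in the leaves.) Set
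$$
X' \,=\, \big(X\times(0,\infty)\big)\,\cup\,\big(\R^h\times C\big),
$$
where $(\omega,y,r)\in S^{h-1}\times C\times(0,\infty)$ is identified with $(r\omega,y)$. Embed $X$ as $X\times\{1\}$.
\end{enumerate}
In (E2), the foliations pulled back from $X$ and from $C$ fit together. The function $r$ extends continuously to $X'$, with zero set $\{0\}\times C$, and it follows that $X'$ is Hausdorff. We call $h$ the index of the operation.

\begin{definition}
An enlargement of $(M,F)$ is a foliated embedding $\iota:M\to X$ obtained by finitely many operations (E1) and (E2).
\end{definition}

In (E2), a leaf $L'$ of $X'$ meets $\{0\}\times C$ in a closed submanifold of codimension $h$. The complement is $L\times(0,\infty)$ for a single leaf $L$ of $X$. By general position, $\pi_i(L)\to\pi_i(L')$ is bijective for $i\leq h-2$ and onto for $i=h-1$. So an enlargement changes neither the set of leaves nor their fundamental groups. In particular, $T$ is a complete transversal of $X$ with the same groupoid $\Gam$, and $X$ has a $\Gam$-structure $\wtit{X}\to X$ extending that of $M$.

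\begin{lemma}\label{kill}
Let $h\geq3$. By an operation (E1), followed by an operation (E2) of index $h$, we can make every map of $S^{h-1}$ to a leaf of $X$ null homotopic in the corresponding leaf of $X'$. If $h=3$ and $w\in H^2(X;\Z/2)$, we can instead do this for the spheres on which $w$ vanishes, in such a way that $w$ extends to $X'$.
\end{lemma}

\begin{proof}
Let $a$ be a smooth map of $S^{h-1}$ to a leaf. Pull $F_X$ back to a neighborhood of the zero section of $a^*TX$ by an exponential map. The zero section lies in a leaf, and is compact and simply connected. So it has a neighborhood isomorphic to $a^*TF_X\times\R^q$, with leaves $a^*TF_X\times\{z\}$. This gives a foliated map $\wtit{a}:S^{h-1}\times\R^q\to X$. Any map of $S^{h-1}$ to a leaf which is $C^0$-close to $a$ lifts to this neighborhood, and so is homotopic in its leaf to some $\wtit{a}(\cdot,z)$. The space of all the maps $a$ is second countable. Hence there is a single foliated map
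$$
\wtit{a}:S^{h-1}\times C_1\to X,\qquad C_1=\N\times\R^q \text{ foliated by points},
$$
whose slices represent all the free homotopy classes in all the leaves.

Use (E1) to make $TF_X$ trivial and to add a factor $\R^m$ with $m$ large. Together with a proper embedding of $S^{h-1}\times C_1$ in $\R^m$, the map $\wtit{a}$ gives a proper foliated embedding. Its normal bundle along the leaves is stably trivial and of large rank $l$, so it is trivial. The leafwise exponential map gives a tubular neighborhood $U=S^{h-1}\times C_1\times\R^l$, to which we apply (E2).

For the last statement, use only the maps $a$ with $a^*w=0$. Up to homotopy, $X'$ is obtained from $X$ by attaching $3$-cells along such maps, so $w$ extends.
\end{proof}

The first part of the next proposition is a version of Haefliger's description of $B\Gam$ as a foliated space with aspherical leaves \cite{H2}.

\begin{proposition}\label{universal}
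Fix $d$. Below, $(K,K_0)$ is any finite simplicial pair of dimension at most $d$ with a $\Gam$-structure on $K$.
\begin{enumerate}
\item There is an enlargement $X$ so that every $\Gam$-map $f_0:K_0\to X$ extends to a $\Gam$-map $f:K\to X$.
\item Suppose that no leaf of $F$ has a spin universal cover. Then there are an enlargement $X$ and a class $w\in H^2(X;\Z/2)$ extending $w_2(M)$ with the following property. If $f_0:K_0\to X$ is a $\Gam$-map and $y\in H^2(K;\Z/2)$ extends $f_0^*w$, then $f_0$ extends to a $\Gam$-map $f$ with $f^*w=y$.
\end{enumerate}
If $K$ is a manifold with a smooth $\Gam$-structure, and $f_0$ is smooth on a union $K_0$ of boundary components, then $f$ may be taken to be smooth.
\end{proposition}

\begin{proof}
A Serre microfibration is a map for which homotopies of discs can be lifted for a short time. If its fibers are $(d+1)$-connected, it has the lifting property for the pairs $(D^i,S^{i-1})$, $i\leq d$. See \cite[Lemma 2.2]{We}, and \cite[Proposition 2.6]{GRW} and its proof.

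For any enlargement, $\wtit{X}\to T$ is a Serre microfibration. To see this, consider a map $D^i\to\wtit{X}$. It is a section of the \'etale space $D^i\times\wtit{X}\to D^i\times X$ over the graph of a map $D^i\to X$, and so it extends to a neighborhood of this graph. Projecting to $T$ gives a compact family of local submersions, to which we apply the implicit function theorem.

The $\Gam$-maps $K\to X$ are the sections of
$$
{\mathcal S} \,=\, (\wtit{K}\times_T\wtit{X})/\Gam \,\longrightarrow\, K,
$$
where $\wtit{K}$ is the $\Gam$-structure of $K$. Subdivide $K$ so that over each simplex, ${\mathcal S}$ is a pull back of $\wtit{X}\to T$. The fibers of ${\mathcal S}$ are universal covers $\wtit{L}$ of leaves of $X$. Applying Lemma \ref{kill} for $h=3,\dots,d+2$ makes them $(d+1)$-connected. Sections can then be extended one simplex at a time, which gives (1).

For (2), note that the normal bundle of $F$ is trivial on the universal cover of a leaf $L$ of $F$. So the hypothesis says that $w_2(M):\pi_2(L)\to\Z/2$ is onto for every $L$. Apply the second part of Lemma \ref{kill} to $w_2(M)$, and then the first part for $h=4,\dots,d+2$. We obtain $X$ and $w$ so that for each leaf $L$ of $X$, the map $w:\pi_2(L)\to\Z/2$ is bijective, and $\pi_i(L)=0$ for $3\leq i\leq d+1$. Represent the difference of the pull backs of $w$ and $y$ by a map ${\mathcal S}\to K(\Z/2,2)$, and let ${\mathcal S}'\to{\mathcal S}$ be the pull back of the path fibration. Over each simplex, ${\mathcal S}'\to K$ is a Serre microfibration. Its fibers are the homotopy fibers of $w:\wtit{L}\to K(\Z/2,2)$, so they are $(d+1)$-connected. The section $f_0$ lifts to ${\mathcal S}'$, and any extension of the lift gives the required $f$.

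For the last statement, ${\mathcal S}\to K$ is then a submersion, and a continuous section may be smoothed one chart at a time.
\end{proof}

The next proposition is the reason for working with enlargements rather than with an arbitrary model of $B\Gam$.

\begin{proposition}\label{UV}
Let $\iota:M\to X$ be an enlargement, and let $K\subset X$ be compact. Then there are $m\geq1$ and a foliated $UV^1$ map $u:M\times B^m\to X$ whose image contains $K$, and which is homotopic, within its image, to $\iota\circ\pr$.
\end{proposition}

\begin{proof}
We claim that there are a product $I$ of compact intervals, a point $o\in I$, and a foliated $UV^1$ map $e:M\times I\to X$, so that $e(\cdot,o)=\iota$ and the image of $e$ contains $K$. Here $M\times I$ has the foliation $F\times I$. Given this, compose $e$ with a product of smooth $UV^1$ maps of $B$ onto the factors of $I$. The result is $UV^1$ by Lemma \ref{lift}, and contracting $I$ to $o$ gives the homotopy.

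For $X=M$, let $e$ be the projection. We assume the claim for $X$ and all its compact subsets, and prove it for a compact subset $K'$ of $X'$. Write $A=M\times I$.

Suppose that $X'$ is given by (E1). Embed the bundle in $X\times\R^l$, let $\Pi_x$ be the orthogonal projection onto its fiber at $x$, and set
$$
e'(a,\zeta)=\Pi_{e(a)}\zeta,\qquad (a,\zeta)\in A\times Q^l_R .
$$
Each fiber of $e'$ is the product of a fiber of $e$ with a convex set, so $e'$ is $UV^1$. Its image contains $K'$ if $e(A)$ contains the projection of $K'$ and $R$ is large. The marked point is $\zeta=0$.

Suppose that $X'$ is given by (E2). Set
$$
\what{X}=\big(X\times(0,\infty)\big)\cup\big(U\times\{0\}\big)\,\subset\, X\times[0,\infty).
$$
The identity of $X\times(0,\infty)$ extends to a smooth proper surjection $\beta:\what{X}\to X'$, given on $U\times[0,\infty)$ by $\beta(\omega,y,r)=(r\omega,y)$. The compact set $\beta^{-1}(K')$ lies in some $K\times[0,R]$, with $K$ compact and $R\geq1$. Choose a compact set $C_0\subset C$ so that $\beta^{-1}(K')\cap\{r=0\}$ lies in the interior of $S^{h-1}\times C_0$. Then there is a smooth function $r_0:X\to[0,1/2]$, with zero set $S^{h-1}\times C_0$, so that $r\geq r_0(x)$ for all $(x,r)\in\beta^{-1}(K')$. Take $e$ so that $e(A)$ contains $K$ and a neighborhood of $S^{h-1}\times C_0$. Define $b:e(A)\times[0,2R]\to X'$ and $e'$ by
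$$
b(x,s)=\beta\big(x,\;r_0(x)+s(1-r_0(x))\big),\qquad e'=b\circ(e\times\id).
$$
The map $e'$ is smooth and foliated, its image contains $K'$, and $e'(a,1)=(e(a),1)$.

Each fiber of $b$ is either a point or a sphere $S^{h-1}\times\{y\}\times\{0\}$ with $y\in C_0$. In the first case, the corresponding fiber of $e'$ is a fiber of the $UV^1$ map $e\times\id$. In the second case, since $h\geq3$, the sphere has a basis of $1$-connected open neighborhoods in $e(A)\times[0,2R]$. By Lemma \ref{lift}, their inverse images form a basis of $1$-connected neighborhoods of the fiber of $e'$. So $e'$ is $UV^1$.
\end{proof}

\section{The foliation bordism theorem}\label{bordism}

Let $\iota:M\to X$ be an enlargement, and fix a complete Riemannian metric on $X$.

\begin{definition}
A smooth map $v$ from a closed manifold $N$ to $X$ is positive if each component of $N$ is of one of the following types.
\begin{enumerate}
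\item It has a foliation which admits a PSC metric, and for which $v$ is foliated.
\item It is the total space of a bundle whose structure group is compact and preserves a PSC metric on the fiber, and $v$ is constant on the fibers.
\end{enumerate}
\end{definition}

The goal of this section is the following.

\begin{theorem}\label{bord}
Let $W$ be a compact manifold with boundary $(M\times B^j)\sqcup N$. Let $v:W\to X$ be a continuous map which equals $\iota\circ\pr$ on $M\times B^j$ and is positive on $N$. Suppose that
\begin{equation}\label{SW}
w_i(W)=v^*w_i \quad\text{for some } w_i\in H^i(X;\Z/2),\quad i=1,2.
\end{equation}
Then $F$ is stably PSC.
\end{theorem}

We begin by associating a foliation to an arbitrary smooth map. Let $X_0\subset X$ be compact, and let $O$ be its closed $1$-neighborhood. Choose compactly supported vector fields $Y_1,\dots,Y_k$ which span $TX$ over $O$. For $\eta>0$, set
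$$
\Phi(x,t)=\exp\Big(\eta\sum_i t_iY_i\Big)(x),
$$
where $\exp$ denotes the time one flow. We take $\eta$ so small that $\Phi(x,\cdot)$ is a submersion on $Q^k_6$ for every $x\in O$. Then for every smooth map $v$ from a closed manifold $N$ to $O$, the map
$$
\Phi_v:N\times Q^k_6\to X,\qquad \Phi_v(x,t)=\Phi(v(x),t),
$$
is a submersion. Denote by $F_v$ the pull back of $F_X$ by $\Phi_v$.

\begin{definition}
Let $0\leq a\leq1$. The pair $(N,v)$ is wide with error $a$ if for every $\ep>0$ there are a metric $g$ on $F_v$ over $N\times Q^k_{5-a}$ and a smooth map $\tau:N\times Q^k_{5-a}\to\R^k$ with
$$
\kappa(g)\geq1,\qquad |d\tau|\leq\ep,\qquad |\tau-t|\leq a .
$$
\end{definition}

The condition becomes weaker as $a$ increases. In the statements below, all errors are understood to be at most $1$.

We say that $\Phi$ is {\em adapted} to a foliated map $v:(N,F')\to X$ with values in $O$ if $\Phi_v(\cdot,t)$ is transverse to $F_X$ for all $t\in Q^k_6$. For a given $v$, this holds when $\eta$ is small enough.

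\begin{lemma}\label{adapted}
If $\Phi$ is adapted to $v$, there is a diffeomorphism of $N\times Q^k_5$ which preserves $t$ and carries $F'\times Q^k_5$ to $F_v$.
\end{lemma}

\begin{proof}
The hypothesis says that $dt:TF_v\to\R^k$ is onto. Lift each $\pa/\pa t_i$ to a vector field $Z_i$ tangent to $F_v$, and set $\Psi(x,t)=\exp(\sum t_iZ_i)(x,0)$. This is a diffeomorphism which preserves $t$, and $\Psi(x,t)$ lies in the leaf of $F_v$ through $(x,0)$. The restriction of $F_v$ to $N\times\{0\}$ is $F'$. So $\Psi$ maps the leaves of $F'\times Q^k_5$ into those of $F_v$, which have the same dimension.
\end{proof}

\begin{lemma}\label{start}
Suppose that $v:N\to O$ is positive, and that $\Phi$ is adapted to it on the components of type (1). Then $(N,v)$ is wide with error $0$.
\end{lemma}

\begin{proof}
Take $\tau=t$. For type (1), use Lemma \ref{adapted} and the metric $g'+\ep^{-2}\sum dt_i^2$, where $g'$ is a metric on $F'$ with $\kappa(g')\geq1$. For type (2), let $v_0:N_0\to O$ be the induced map on the base. The leaves of $F_v$ are bundles over those of $F_{v_0}$. Choose a metric on $F_{v_0}$ with $|dt|\leq\ep$, lift it using a principal connection, and give the fibers a small multiple of their PSC metric. By O'Neill's formula, $\kappa\to+\infty$ uniformly as the fibers shrink.
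\end{proof}

The next lemma requires no bound on the derivatives of the maps along $N$.

\begin{lemma}\label{perturb}
There is a constant $C_0>0$, depending only on $\Phi$ and $O$, with the following property. Let $v_s:N\to O$, $0\leq s\leq1$, be a smooth homotopy with $|\pa_sv_s|\leq\delta$. If $(N,v_0)$ is wide with error $a$, then $(N,v_1)$ is wide with error $a+C_0\delta$.
\end{lemma}

\begin{proof}
Let $\zeta_s(x,t)\in\R^k$ be the solution of least Euclidean norm of
$$
\pa_t\Phi\,(\zeta) \,=\, -\,\pa_x\Phi\,(\pa_sv_s(x)),
$$
where the derivatives of $\Phi$ are taken at $(v_s(x),t)$. Since $\pa_t\Phi$ is onto over the compact set $O\times Q_5^k$, the solution is smooth and satisfies $|\zeta_s|\leq C_0\delta$. Along a solution of $\dot t=\zeta_s(x,t)$, the point $\Phi(v_s(x),t(s))$ is constant. Following these solutions from $s=1$ to $s=0$ gives a codimension zero embedding
$$
\Theta:N\times Q^k_{5-a-C_0\delta}\to N\times Q^k_{5-a},\qquad \Phi_{v_0}\circ\Theta=\Phi_{v_1},\qquad |t\circ\Theta-t|\leq C_0\delta .
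$$
Pull back $g$ and $\tau$ by $\Theta$.
\end{proof}

The following is the Gromov-Lawson construction, performed along the leaves and with control of $\tau$. It is proved in the Appendix.

\begin{lemma}\label{surgery}
Suppose that $v$ is constant on an open subset $S^i\times\R^l$ of $N$, with $l\geq3$. Let $N'$ be the result of surgery on $S^i\times\{0\}$, and let $v'$ be the extension of $v$ by the same constant. If $(N,v)$ is wide with error $a$, then $(N',v')$ is wide with error $a'$ for every $a'>a$.
\end{lemma}

We allow $i=-1$, in which case the surgery adds a disjoint sphere on which $v'$ is constant. That case follows from Lemma \ref{start}.

\begin{definition}
Let $v$ and $v'$ be smooth maps of $N$ and $N'$ to the $\delta$-neighborhood of $X_0$. The pair $(N',v')$ is obtained from $(N,v)$ by a $\delta$-move if the following hold.
\begin{enumerate}
\item $N'$ is the result of surgery on a finite, possibly empty, collection of disjoint tubes $S^i\times D^l\subset N$ with $l\geq3$.
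\item Off the tubes, $d(v,v')<\delta$.
\item For each tube, $v(S^i\times D^l)\cup v'(D^{i+1}\times S^{l-1})$ has diameter less than $\delta$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{move}
For all small enough $\delta$, depending only on $O$, a $\delta$-move takes a pair which is wide with error $a$ to one which is wide with error $a+4C_0\delta$.
\end{corollary}

\begin{proof}
For each tube choose a point in the set appearing in (3). Move $v$ along geodesics of length at most $\delta$, in disjoint neighborhoods of the tubes, to make it equal to this point near the tube. Perform the surgeries, increasing the error by at most $C_0\delta$ in total. The resulting map is within $2\delta$ of $v'$, and we move it to $v'$ along geodesics. Now apply Lemma \ref{perturb} to the two homotopies.
\end{proof}

Next we cut a bordism into $\delta$-moves. The point is that their number does not depend on $\delta$.

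\begin{proposition}\label{small}
Let $M'$ be a closed manifold of dimension $n'\geq5$, and let $u:M'\to X$ be a smooth $UV^1$ map with image $X_0$. Let $W$ be a compact bordism from $M'$ to $N$. Let $v:W\to X_0$ be a continuous extension of $u$ which is smooth on $N$ and satisfies (\ref{SW}). Then for every $\delta>0$, the pair $(M',u)$ is obtained from $(N,v)$ by $n'+4$ $\delta$-moves.
\end{proposition}

\begin{proof}
Approximate $v$ by a smooth map to $X$, keeping it fixed on the boundary. A smooth triangulation of $W$ gives a decomposition of it into a collar $M'\times[0,1]$, handles attached in order of index, and a collar of $N$. Handles of the same index are disjoint. We let the error of the approximation and the mesh of the triangulation tend to zero. Call a set {\em small} if the diameter of its image in $X$, and the distance from its image to $X_0$, then tend to zero uniformly. The handles are small, and we may take the lines of the two collars to be small.

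Let $W_2$ be the union of $M'\times[0,1]$ and the handles of index at most $2$, and let $\pa_+W_2$ be its upper boundary. Passing downwards through a handle of index $l$ is a surgery of codimension $l$. So $\pa_+W_2$ is obtained from $N$ by $n'$ $\delta$-moves, one for the collar of $N$ and one for each index $l=n'+1,\dots,3$.

We now remove the handles of index $i$ from $W_2$, successively for $i=0,1,2$. Each step will change $\pa_+W_2$ by one $\delta$-move, and will preserve (\ref{SW}) and the smallness of the handles and of the collar lines.

Suppose that there are no handles of index less than $i$, and let $H$ be an $i$-handle. It is attached to $M'\times\{1\}$, where $v$ is close to $u$. If $i=0$, choose a point $D_H$ of $M'\times\{1\}$ so that $H\cup D_H$ is small. This is possible since $X_0=u(M')$. If $i=1$ or $2$, take a copy of the core of $H$ on $\pa H$. Since $u$ is $UV^1$, the boundary of this copy bounds a small disc $D_H$ in $M'\times\{1\}$.

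As $n'\geq5$, by general position we may assume that the discs $D_H$ are embedded and disjoint, and that their interiors miss the attaching regions of the $i$-handles. The union of $D_H$ and the copy of the core (a point of $\pa H$ if $i=0$) is then an embedded $i$-sphere $\Sigma_H$ in the level above the $i$-handles. It meets the belt sphere of $H$ transversally in one point, and it misses the other $i$-handles. The attaching spheres of the remaining handles of $W_2$ have dimension at most $1$, so we may assume that those handles miss all the $\Sigma_H$. Thus $\Sigma_H\subset\pa_+W_2$. These adjustments use arbitrarily small perturbations, together with isotopies supported near the handles which make them thinner. So they preserve smallness.

Since $\Sigma_H$ is small, $v$ is null homotopic on it. By (\ref{SW}), its normal bundle in $\pa_+W_2$ has $w_1=w_2=0$. The rank of this bundle is $n'-i\geq3$, so it is trivial. Attach an $(i+1)$-handle $H'$ along each $\Sigma_H$, and extend $v$ over it with values in a small convex ball. This changes $\pa_+W_2$ by a $\delta$-move. For $i=0,1$, the class $w_{i+1}-v^*w_{i+1}$ of the new bordism vanishes on $W_2$, so it is a sum of classes dual to the new handles. Changing the framing of $H'$ changes it by the class dual to $H'$. So we may choose the framings to preserve (\ref{SW}). For $i=2$ this is automatic.

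The handles $H$ and $H'$ cancel. More precisely, choose disjoint small compact neighborhoods $\Delta_H\subset M'$ of the unions of $D_H$ with the attaching region of $H$. Then $(\Delta_H\times[0,1])\cup H\cup H'$ is diffeomorphic to $\Delta_H\times[0,1]$, relative to the bottom and the sides. These sets are small and disjoint, so the lines of the new collar are small. This completes the step.

After three steps only the collar of $M'$ is left, and crossing it is the last $\delta$-move.
\end{proof}

\noindent
{\em Proof of Theorem \ref{bord}.}
Apply Proposition \ref{UV} to the compact set $v(W)$, and let $X_0$ be the image of the resulting map on $M\times B^m$. Set $M'=M\times B^{j+m}$ and $F'=F\times B^{j+m}$. Composing with the projection to $M\times B^m$, we get a foliated $UV^1$ map $u:M'\to X$ with image $X_0$, which is homotopic in $X_0$ to $\iota\circ\pr$. Replace $W$ by $W\times B^m$, and attach the cylinder of this homotopy. We now have a bordism in $X_0$ from $(M',u)$ to a positive pair, which we again denote by $(N,v)$. It satisfies (\ref{SW}), since $B$ is spin.

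Next choose $\Phi$ adapted to $u$ and to the components of $(N,v)$ of type (1). This fixes $k$ and $C_0$. Then choose $\delta$ small, with $4C_0(\dim M'+4)\delta\leq1$. By Lemma \ref{start}, $(N,v)$ is wide with error $0$. By Proposition \ref{small} and Corollary \ref{move}, $(M',u)$ is wide with error $1$. By Lemma \ref{adapted}, this says that $F'\times Q^k_4$ is wide. Theorem \ref{cap} gives a PSC metric on $F'\times B^k=F\times B^{j+m+k}$. \hfill$\Box$

\section{Spin foliations, PSC, and the longitudinal index}\label{spin}

\begin{theorem}\label{main}
A $\xi$-spin foliation $F$ of a closed manifold is stably PSC if and only if $[F]$ is, up to Bott periodicity, the class of a (possibly empty) $\xi$-spin $\Gam$-foliation with a PSC metric. In particular, if $[F]=0$, then $F$ is stably PSC.
\end{theorem}

\begin{proof}
The foliation $F\times B^k$ is a $\xi$-spin $\Gam$-foliation with the same class as $F$, so the condition is necessary.

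Conversely, suppose that $[F]=[F']$, where $(N,F')$ has a PSC metric. Multiplying by $B$ does not change $\Gam$, so we may assume that $\dim N=n$. Since $KO$-homology has compact supports, there are a finite complex $K$ containing $M\sqcup N$, and an extension $K\to B\Gam$ of the classifying maps, so that the classes of $M$ and $N$ agree in $KO_n(K;\xi)$. After attaching cylinders along $M$ and $N$, we may assume that $K$ has a $\Gam$-structure, classified by this map, which restricts to the given ones on $M$ and $N$. By Theorem \ref{KS}, there is a $\xi$-spin bordism $W\to K$ from $M\times B^j$ to $(N\times B^j)\sqcup E$, where $E$ is an $\HP^2$-bundle whose fibers are mapped to points.

Let $X$ be given by Proposition \ref{universal}(1), with $d=\dim K$. Choose a smooth $\Gam$-map $N\to X$. It is automatically foliated. Extend it, together with $\iota$, to a $\Gam$-map $K\to X$, and let $v:W\to X$ be the composition. After a small homotopy, $v$ is smooth on $E$ and still constant on its fibers. So $v$ is positive on $(N\times B^j)\sqcup E$. The map $W\to B\Gam$ factors, up to homotopy, through $v$ and the classifying map of $X$. Since $w_1(W)$ and $w_2(W)$ are the pull backs of the corresponding classes of $-\xi$, condition (\ref{SW}) holds. Now apply Theorem \ref{bord}.
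\end{proof}

Suppose that $TF$ is spin and that the monodromy groupoid $G$ is Hausdorff. Denote by $C^*_rG$ its real reduced $C^*$-algebra. The Dirac operator along the universal covers of the leaves has an index $\Ind(D_F)\in KO_p(C^*_rG)$. The real form of the assembly map of \cite{BC, CoS} is a homomorphism
$$
\mu:KO_n(B\Gam;-\nu)\to KO_p(C^*_rG)
$$
which commutes with Bott periodicity and satisfies $\mu[F]=\Ind(D_F)$.

\begin{theorem}\label{GLR}
Suppose that $TF$ is spin, $G$ is Hausdorff, and $\mu$ is injective. Then $F$ is stably PSC if and only if $\Ind(D_F)=0$.
\end{theorem}

\begin{proof}
If $F\times B^k$ has a PSC metric, its Dirac operator is invertible by the Lichnerowicz formula. Its index corresponds to $\Ind(D_F)$ under periodicity, so $\Ind(D_F)=0$. If $\Ind(D_F)=0$, then $[F]=0$, and Theorem \ref{main} applies.
\end{proof}

When the fundamental groups of the leaves are torsion free, the hypothesis on $\mu$ is the injectivity half of the real Baum-Connes conjecture for $G$. See \cite{Tu} for the complex conjecture for amenable groupoids, and \cite{Sc2} for the passage from complex to real $K$-theory.

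\begin{theorem}\label{rational}
Suppose that $M$ is oriented, $TF$ is spin, and $\langle \what{A}(TF)\cup c^*x,[M]\rangle=0$ for all $x\in H^*(B\Gam;\Q)$. Then $F\times Z$ has a PSC metric for some closed simply connected spin manifold $Z$ with $\what{A}(Z)\neq0$.
\end{theorem}

\begin{proof}
The bundle $\nu$ is oriented. The Pontrjagin character and the Thom isomorphism embed $KO_n(B\Gam;-\nu)\otimes\Q$ in $H_*(B\Gam;\Q)$, and send $[F]$ to $c_*(\what{A}(TF)\cap[M])$. So $m[F]=0$ for some $m\geq1$. Let $B_m$ be the connected sum of $m$ copies of $B$. Then $F\times B_m$ has the same groupoid as $F$, and its class is $m[F]=0$. By Theorem \ref{main} we may take $Z=B_m\times B^k$.
\end{proof}

For a single leaf, the next result was observed at the end of \cite{RS}.

\begin{theorem}\label{nonspin}
If no leaf of $F$ has a spin universal cover, then $F$ is stably PSC.
\end{theorem}

\begin{proof}
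The oriented bordism group in dimension $8$ is generated by $\CP^4$ and $\CP^2\times\CP^2$. So there is an oriented bordism $W_0$ from $B$ to a manifold $B'$ with PSC, and we may take $W_0$ to be $1$-connected. Give $W=M\times W_0$ the $\Gam$-structure pulled back from $M$. Let $X$ and $w$ be given by Proposition \ref{universal}(2), with $d=\dim W$. Since $B$ is spin, $\iota\circ\pr:M\times B\to X$ extends to a smooth $\Gam$-map $v:W\to X$ with $v^*w=w_2(W)$. As $\iota$ is an isomorphism on fundamental groups, $w_1(M)$ extends to a class $w_1$ on $X$. Then $v^*w_1=w_1(W)$, because restriction to $M\times B$ is injective on $H^1(W;\Z/2)$. On $M\times B'$, the map $v$ is foliated for $F\times B'$, which has a PSC metric. Now apply Theorem \ref{bord}.
\end{proof}

\medskip

\noindent
{\bf Examples.}
The examples in \cite{BH2} are built from flat bundles whose holonomy preserves a volume form. In that case a non-zero $\what{A}$-genus of the base gives a non-zero measured index. Without an invariant measure, the answer can be quite different.

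Let $\Sigma$ be a closed oriented hyperbolic surface of genus $\gamma$, and let $\pi=\pi_1(\Sigma)$ act on the circle at infinity. Let $Z$ be a closed connected spin manifold of dimension $8j$ with fundamental group $\pi$. Every integer occurs as $\what{A}(Z)$, as one sees by taking connected sums of $\Sigma\times S^{8j-2}$ with copies of $\pm B^j$. Let $F$ be the flat foliation of $M=\wtit{Z}\times_\pi S^1$.

\begin{theorem}
The foliation $F$ is stably PSC if and only if $2\gamma-2$ divides $\what{A}(Z)$.
\end{theorem}

\begin{proof}
The group $KO_{8j}(\Sigma)$ is infinite cyclic, generated by the class of a point, and the class of $Z$ is $\what{A}(Z)$ times this generator. We have $\Gam=S^1\rtimes\pi$, the space $B\Gam$ is the unit tangent bundle $S\Sigma$, and $\nu$ is trivial. Since $M$ is the pull back of $S\Sigma$ to $Z$, the class $[F]$ is the bundle transfer of the class of $Z$. So it is $\what{A}(Z)$ times the class of a fiber in
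$$
KO_{8j+1}(S\Sigma) \,\cong\, \Z/2\,\oplus\,H_1(S\Sigma;\Z).
$$
The fiber has order $2\gamma-2$ in $H_1(S\Sigma;\Z)$, and this number is even. So $[F]=0$ if $2\gamma-2$ divides $\what{A}(Z)$, and Theorem \ref{main} applies.

Conversely, the complex index of $D_F$ is the image of the higher index of $Z$ under $K_0(C^*_r\pi)\to K_0(C(S^1)\rtimes\pi)$. So it equals $\what{A}(Z)\,[1]$. It vanishes if $F$ is stably PSC, and the class $[1]$ has order exactly $2\gamma-2$, see \cite{EM}.
\end{proof}

When $\what{A}(Z)$ is a non-zero multiple of $2\gamma-2$, no $Z\times B^k$ has a PSC metric. So the leafwise metrics given by the theorem cannot be pulled back from the base.

\section{Appendix}

We begin with Equation (\ref{warp}). It is a local computation on a leaf. Consider a metric $g'+k_x$, where $k_x$ is a family of metrics on $Y$ which depends on the point $x$ of the base. Set $A=\frac12k^{-1}dk$ and $H=\operatorname{tr}A$, the derivative being taken in $x$. Then
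$$
\kappa(g'+k)=\kappa(g')+\kappa(k)-2\operatorname{div}H-|H|^2-|A|^2 .
$$
For $k=\rho^2h_f$, the endomorphism $h^{-1}\dot h$ is trace free, because the $h_s$ have the same volume form. So with $\lambda=\log\rho$, we have $H=7\,d\lambda$ and $|A|^2=7|d\lambda|^2+\frac14|\dot h_f|^2|df|^2$. Thus
$$
\kappa(\what{g})=\kappa(g')+\rho^{-2}\kappa(h_f)-14\Delta\lambda-56|d\lambda|^2-\tfrac14|\dot h_f|^2|df|^2 .
$$
The Laplacian of $\lambda$ for $\what{g}$ is $\Delta\lambda+7|d\lambda|^2$. Since $(m-1)a=7$, the formula for a conformal change gives
$$
\rho^{-2a}\kappa(\wtit{g})=\kappa(\what{g})+14\big(\Delta\lambda+7|d\lambda|^2\big)-(49-7a)|d\lambda|^2 .
$$
The terms in $\Delta\lambda$ cancel, and the coefficient of $|d\lambda|^2$ is $-7(1-a)$. This is (\ref{warp}).

\medskip

\noindent
{\em Proof of Lemma \ref{surgery}.}
We follow \cite{GL}. Let $x_0$ be the constant value of $v$, and let $F_0$ be the foliation of the cube pulled back by $\Phi(x_0,\cdot)$. Over the tube, $F_v$ is the product foliation $S^i\times\R^l\times F_0$. Over the new part of $N'$, $F_{v'}$ is $D^{i+1}\times S^{l-1}\times F_0$. Fix $\ep$, and let $g$ and $\tau$ be given on $N\times Q^k_{5-a}$. Set $Q=Q^k_{5-a'}$ and $S=S^i\times\{0\}\times Q$. Denote by $g_S$ the leafwise metric induced on $S$, and by $g_\circ$ the unit round metric on $S^{l-1}$.

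\smallskip

{\em Step 1. Straightening the tube.} Along $S$, project the coordinate frame of $\R^l$ to the leafwise normal bundle, and orthonormalize it by the Gram-Schmidt process. The leafwise exponential map then defines a germ ${\mathcal E}$ of a diffeomorphism of $S\times\R^l$ along $S$, which fixes $S$ and preserves the plaques. Conjugating ${\mathcal E}$ by the dilations of $\R^l$ deforms it to a bundle automorphism which is triangular with positive diagonal, and this deforms linearly to the identity. The whole isotopy preserves the plaques. Cutting off its generating vector field, we get a leaf preserving diffeomorphism which equals ${\mathcal E}$ near $S$ and is as $C^0$-close to the identity as we like. Pull back $g$ and $\tau$ by it.

We now have $\kappa(g)\geq1$, $|d\tau|\leq\ep$ and $|\tau-t|\leq a'$ on $N\times Q$. Near $S$ we have $g=dr^2+g_r$, where $r$ is the radius in $\R^l$ and $g_r$ is a leafwise metric on $S\times S^{l-1}$. The usual expansion in Fermi coordinates shows that
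\begin{equation}\label{fermi}
r^{-2}g_r-(r^{-2}g_S+g_\circ)\,\to\,0\quad\text{as } r\to0,
\end{equation}
in the leafwise $C^2$ norm of $r^{-2}g_S+g_\circ$. It also shows that the mean curvature of the level sets of $r$ is $H_r=(l-1)/r+O(1)$. Both estimates are uniform, since $S$ is compact. Hence
$$
r^2\Big(\kappa(g_r)-\frac{H_r}{2r}\Big)\,\to\,(l-1)\Big(l-\frac52\Big)>0 .
$$
Fix $r_1>0$ so that $H_r>0$ and $\kappa(g_r)-H_r/(2r)\geq1$ for $0<r\leq r_1$.

\smallskip

{\em Step 2. The neck.} For a function $r(s)$ with $0\leq\dot r\leq1$, we have
$$
\kappa(ds^2+g_{r(s)})=\dot r^2\kappa(g)+(1-\dot r^2)\kappa(g_r)-2\ddot rH_r .
$$
This is at least $1$ wherever $r\leq r_1$ and $\ddot r\leq(1-\dot r^2)/(4r)$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, zero near $0$, and $1$ on $[1,\infty)$. Let $R(s)$ solve
$$
\ddot R=\chi\,\frac{1-\dot R^2}{4R},\qquad R(0)=1,\quad\dot R(0)=0 .
$$
Then $0\leq\dot R<1$, $R\to\infty$, and $(1-\dot R^2)\sqrt{R}$ is constant for $s\geq1$. For $r_0>0$, the function $r(s)=r_0R(s/r_0)$ satisfies the inequality above and equals $r_0$ near $s=0$. For small $r_0$, on the range $r_1/2\leq r\leq r_1$ the quantity $1-\dot r^2$ is a fixed multiple of $\sqrt{r_0/r}$. So we may cut it off in this range, making $\dot r=1$ near $r=r_1$, and keep $\kappa\geq1/2$.

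We replace the region $r\leq r_1$ by this neck, and pull $\tau$ back to it. As $\dot r\leq1$, we still have $|d\tau|\leq\ep$. Near $s=0$, the metric is $ds^2+g_{r_0}$ and $\tau$ does not depend on $s$.

\smallskip

{\em Step 3. The cylinder.} On $S\times S^{l-1}$, interpolate linearly from $g_{r_0}$ to $g_S+r_0^2g_\circ$, and from $\tau|_{r=r_0}$ to $\tau|_S$. By (\ref{fermi}), for small $r_0$ all the intermediate metrics have $\kappa\geq2$, and they are within a factor $2$ of each other. So the intermediate maps have $|d\tau|\leq2\ep$. They satisfy $|\tau-t|\leq a'$ by convexity. Run the interpolation along a cylinder, keeping it constant near the ends. If the cylinder is long enough, we have $\kappa\geq1$ and $|d\tau|\leq3\ep$ on it.

\smallskip

{\em Step 4. The handle.} Extend $\tau|_S$ to a map $\tau_D$ on $D^{i+1}\times Q$ by interpolating linearly with $t$, so that it does not depend on the radius near $S$. Then $|\tau_D-t|\leq a'$. The condition $|d\tau_D|\leq\ep$ is convex in the metric. It holds for $ds^2+g_S$ near $S$, and it holds everywhere for a large multiple of any metric. So it holds for some metric $g_D$ on $D^{i+1}\times F_0$ which equals $ds^2+g_S$ near $S$. Neither $g_D$ nor $\tau_D$ depends on $r_0$. Hence for small $r_0$, the metric $g_D+r_0^2g_\circ$ on $D^{i+1}\times S^{l-1}\times F_0$ has $\kappa\geq1$.

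\smallskip

Gluing the pieces gives a metric on $F_{v'}$ over $N'\times Q$, and a map $\tau$, with $\kappa\geq1/2$, $|d\tau|\leq3\ep$ and $|\tau-t|\leq a'$. Multiply the metric by $1/2$. As $\ep$ was arbitrary, the lemma follows. \hfill$\Box$

\end{document}
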